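\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nn}{{\mathbb N}}
\newcommand{\zz}{{\mathbb Z}}

\title{Quasi-isometry classes of generalized Bestvina--Brady groups
via free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kropholler, Leary and Soroko showed that Leary's groups $G_L(S)$
represent $2^{\aleph_0}$ quasi-isometry classes whenever the finite
connected flag complex $L$ is not simply connected. We give a short
proof that starts from the presentations of these groups. A free
product decomposition, obtained from a sequence of HNN extensions,
replaces all of the CAT(0) geometry on which the earlier proofs depend.
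The applications to Poincar\'e duality groups and acyclic manifolds
follow too.
\end{abstract}

\section{Introduction}

As in~\cite{bhb,kls}, `continuously many' means $2^{\aleph_0}$.
Generalizing a construction of Bestvina and Brady~\cite{bb},
Leary~\cite{ufp} defined a finitely generated group $G_L(S)$ for every
finite connected flag complex $L$ and every $S\subseteq\zz$. He showed
that these groups are of type $FP$ if $L$ is acyclic and aspherical.
Our aim is to give an elementary proof of the following theorem of
Kropholler, Leary and Soroko~\cite[Thm.~1.1]{kls}.

\begin{theorem}\label{thm:main}
Let $L$ be any finite connected flag complex with $\pi_1(L)\neq 1$.
As $S$ varies, the groups $G_L(S)$ represent continuously many
quasi-isometry classes.
\end{theorem}

When $0\in S$, the group $G_L(S)$ is given by a presentation, recalled
in Section~\ref{sec:back}, whose generators are the directed edges
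of~$L$. The theorem rests on two properties of these presentations.

\begin{proposition}\label{prop:key}
Let $S$ range over the subsets of $\zz$ that contain $0$.
\begin{itemize}
\item[(a)] If an edge loop $(a_1,\ldots,a_l)$ is not null-homotopic in
$L$, then $a_1^n\cdots a_l^n=1$ in $G_L(S)$ if and only if $n\in S$.
\item[(b)] For each word $w$ in the generators there is a finite set
$D\subseteq\zz$ such that whether $w=1$ in $G_L(S)$ depends only on
$S\cap D$.
\end{itemize}
\end{proposition}

Both properties are known, and they are the difficult part of the
existing proofs. Part~(a) is due to Leary~\cite{ufp}. He constructs a
branched cover of a CAT(0) cubical complex, shows that it is again
CAT(0), and uses Morse theory to identify a group of deck
transformations with the group given by the presentation. A
quantitative form of~(b) is obtained in~\cite[Lemma~3.2]{kls} by
measuring distances in that cover, and is then used to estimate
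Bowditch's taut loop length spectrum~\cite{bhb}. The shortest previous
route to Theorem~\ref{thm:main} that we know of is due to Minasyan,
Osin and Witzel~\cite[Sec.~3]{mow}. They replace the estimate of the
spectrum by a general result about marked groups, proved using
descriptive set theory, but they note that the geometric lemmas are
still needed to check its hypotheses. Brown and Leary~\cite{bl} use
graphical small cancellation instead of cubical complexes, but their
method reaches $G_L(S)$ only for certain 2-dimensional complexes~$L$.

We prove both parts of Proposition~\ref{prop:key} together, for every
$L$, with no geometry beyond actions on trees. We map words in the
edges to a group $E$, independent of $S$, that is built from $\pi_1(L)$
by one HNN extension for each vertex of $L$. In Section~\ref{sec:free}
we show that the normal closure of $\pi_1(L)$ in $E$ is a free product
of conjugates of $\pi_1(L)$, each of which has an integer height. In
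Section~\ref{sec:rel} we show that a word is trivial in $G_L(S)$
exactly when its image lies in this free product and dies when the
factors with heights in $S$ are killed. Part~(a) then holds because the
other factors survive, and (b) holds because an element of a free
product involves only finitely many factors. This responds to the
request in~\cite[Sec.~1]{kls} for algebraic proofs.

Section~\ref{sec:count} deduces the theorem by a short version of
Bowditch's argument that needs no estimates. Accordingly, we do not
recover the explicit constants of~\cite{kls}. Apart from the
presentation of $G_L(S)$, which we take as its definition, the proof of
Theorem~\ref{thm:main} quotes only basic Bass--Serre theory.

In the last section we combine the same argument with the Davis trick
to recover~\cite[Cor.~1.3 and~1.4]{kls}.

\begin{corollary}\label{cor:pd}
Let $n\geq 4$. The Poincar\'e duality groups of dimension $n$ that are
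not finitely presented represent continuously many quasi-isometry
classes. So do the acyclic regular covers of some closed aspherical
$n$-manifold.
\end{corollary}

\section{Background}\label{sec:back}

Let $F$ be a free group with a finite basis and let $R$ be a normal
subgroup. The Cayley graph $\Gamma$ of $F/R$ has one edge from $g$ to
$gs$ for each $g\in F/R$ and each basis element $s$, so the edge loops
at any vertex correspond to the words that lie in $R$. Write $\Gamma_r$
for the result of attaching a 2-cell to $\Gamma$ along every edge loop
of length at most $r$. An edge loop is null-homotopic in $\Gamma_r$ if
and only if its label lies in the normal closure of the words in $R$ of
length at most~$r$.

If two such Cayley graphs $\Gamma$ and $\Lambda$ are quasi-isometric,
then for some integer $k\geq 1$ there are maps
$f:\Gamma\rightarrow\Lambda$ and $f':\Lambda\rightarrow\Gamma$, sending
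vertices to vertices and edges to edge paths of length at most $k$,
such that $f'f$ and $ff'$ move each vertex a distance at most $k$. We
call $f$ a {\sl $k$-quasi-isometry}. The following standard observation
underlies Bowditch's invariant~\cite{bhb}; see
also~\cite[Sec.~2]{kls}.

\begin{lemma}\label{lem:loops}
Let $f:\Gamma\rightarrow\Lambda$ be a $k$-quasi-isometry, let $r>k$ be
an integer, and let $\lambda$ be an edge loop in $\Gamma$. If
$f(\lambda)$ is null-homotopic in $\Lambda_r$, then $\lambda$ is
null-homotopic in $\Gamma_{r^2}$.
\end{lemma}

\begin{proof}
As $kr\leq r^2$, the map $f'$ extends to a map
$\Lambda_r\rightarrow\Gamma_{r^2}$, so $f'f(\lambda)$ is null-homotopic
in $\Gamma_{r^2}$. Join each vertex $v$ of $\lambda$ to $f'f(v)$ by a
path of length at most $k$. An edge of $\lambda$, its image under $f'f$
and the two paths joining their ends form a loop of length at most
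$1+k^2+2k\leq r^2$. Hence $\lambda$ is freely homotopic to
$f'f(\lambda)$ in $\Gamma_{r^2}$.
\end{proof}

Next we define the groups. From now on $L$ is as in
Theorem~\ref{thm:main}, $V$ is its vertex set, and $\pi$ is its
fundamental group at some base vertex. A bar denotes reversal of
directed edges and of paths. For an edge path
$\gamma=(a_1,\ldots,a_l)$ and $n\in\zz$, let $\gamma^{(n)}$ be the word
$a_1^n\cdots a_l^n$. Fix a finite set $\Omega$ of edge loops that
normally generates $\pi$. For $0\in S\subseteq\zz$, the group $G_L(S)$
is generated by the directed edges of $L$, with the following
relators~\cite[Def.~1.1 and Thm.~1.2]{ufp}:
\begin{itemize}
\item $a\overline a$, for every directed edge $a$;
\item $abc$ and $a^{-1}b^{-1}c^{-1}$, for every directed triangle
$(a,b,c)$;
\item $\omega^{(n)}$, for every $\omega\in\Omega$ and $n\in S$.
\end{itemize}
Sets $S$ that do not contain $0$ will not be needed.

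Finally, suppose that a group acts on a tree without inversions, that
the edge stabilizers are trivial, and that the quotient graph is a
tree. Then the group is the free product of the stabilizers of a
suitable set of representatives for the orbits of
vertices~\cite[I.4, Prop.~17 and Thm.~10]{serre}.

\section{Splitting a kernel as a free product}\label{sec:free}

For each $x\in V$ choose an edge path $p_x$ from the base vertex to
$x$. For an edge path $\gamma$ from $x$ to $y$, let $[\gamma]\in\pi$ be
the class of the loop $p_x\gamma\overline{p_y}$. This notation turns
concatenation into multiplication and reversal into inversion. Let $E$
be the group obtained from $\pi$ by adjoining the elements of $V$ as
new generators, subject to the relations
\begin{equation}\label{eq:rel}
x\ \hbox{ commutes with }\ [a]\,y\,[a]^{-1},\qquad
\hbox{for each directed edge $a=(x,y)$.}
\end{equation}
The relations for $a$ and for $\overline a$ are equivalent. Let $K$ be
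the normal closure of $\pi$ in $E$, so that $E/K$ is the right-angled
Artin group $A_L$. (Although we shall not use this, $E$ is the
semidirect product $A_{\widetilde L}\rtimes\pi$, where $\widetilde L$
is the universal cover of $L$. Its subgroup
$BB_{\widetilde L}\rtimes\pi$ appears in~\cite{ufp} as
$G_L(\emptyset)$.)

The next lemma says that $\pi\leq E$ has the Cohen--Lyndon
property~\cite{cl}. The behaviour of this property under HNN extensions
and under iteration is known in general; see~\cite[Sec.~6]{sun}
and~\cite[Lemma~4.22]{cios}. We give a direct proof.

\begin{lemma}\label{lem:free}
The group $\pi$ embeds in $E$, and there is a transversal $T$ for $K$
in $E$ such that $K$ is the free product of the subgroups
$t\pi t^{-1}$, $t\in T$.
\end{lemma}

\begin{proof}
For $U\subseteq V$, define $E_U$ by adjoining to $\pi$ only the
generators in $U$, with the relations~(\ref{eq:rel}) for edges having
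both ends in $U$. Let $K_U$ be the normal closure of $\pi$ in $E_U$.
The group $A_U=E_U/K_U$ is generated by $U$, subject only to the
relations that adjacent vertices commute. We prove the statement for
$K_U\leq E_U$ by induction on $|U|$. For $U=\emptyset$ take $T=\{1\}$.

Let $U'=U\cup\{x\}$ with $x\notin U$. For each neighbour $y\in U$ of
$x$, put $c_y=[(x,y)]$ and $y'=c_y\,y\,c_y^{-1}$, and let $C\leq E_U$
be generated by these elements $y'$. Then $E_{U'}$ is the HNN extension
of $E_U$ whose stable letter $x$ centralizes $C$. Likewise $A_{U'}$ is
the HNN extension of $A_U$ in which $x$ centralizes the image
$\overline C$ of $C$. In particular $E_U$ embeds in $E_{U'}$ and $A_U$
embeds in $A_{U'}$, whence $K_{U'}\cap E_U=K_U$.

We claim that $K_U\cap C=1$. Suppose that two neighbours $y,z\in U$ of
$x$ are joined by an edge $a=(y,z)$. Since $L$ is flag, $x,y,z$ span a
triangle, and so $c_z=c_y[a]$. Conjugating the relation for $a$ by
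$c_y$ shows that $y'$ and $z'$ commute. There is therefore a
homomorphism $A_U\rightarrow C$ sending each neighbour $y$ of $x$ to
$y'$ and every other generator to~$1$. The composite
$C\rightarrow A_U\rightarrow C$ is the identity, which proves the
claim.

The Bass--Serre tree of $E_{U'}$ has vertex set $E_{U'}/E_U$ and edge
set $E_{U'}/C$, with $eC$ joining $eE_U$ to $exE_U$. Consider the
action of the normal subgroup $K_{U'}$ on it. The stabilizer of $eE_U$
is $eK_Ue^{-1}$, and the edge stabilizers are trivial by the claim. The
quotient graph, with vertex set $A_{U'}/A_U$ and edge set
$A_{U'}/\overline C$, is the Bass--Serre tree of $A_{U'}$. Hence
$K_{U'}$ is the free product of the subgroups $qK_Uq^{-1}$, $q\in Q$,
for some set $Q\subseteq E_{U'}$ that maps bijectively to
$A_{U'}/A_U$. If $T$ is a transversal as required for $U$, then $QT$ is
one for~$U'$.
\end{proof}

Define the {\sl height} homomorphism $h:E\rightarrow\zz$ by $h(\pi)=0$
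and $h(x)=1$ for $x\in V$. For $S\subseteq\zz$, let $N(S)$ be the
subgroup generated by all $e\pi e^{-1}$ with $e\in E$ and $h(e)\in S$.
It is contained in $K$ and is normal in $\ker h$.

\begin{corollary}\label{cor:kernel}
$N(S)$ is the kernel of the endomorphism $\rho_S$ of $K$ that kills the
free factors $t\pi t^{-1}$ with $h(t)\in S$ and is the identity on the
others.
\end{corollary}

\begin{proof}
The elements of $E$ are the products $ut$ with $u\in K$ and $t\in T$,
and $h(ut)=h(t)$. So $N(S)$ is the normal closure in $K$ of the factors
with $h(t)\in S$.
\end{proof}

\section{Relations in $G_L(S)$}\label{sec:rel}

Define a homomorphism $\phi$ from the free group on the directed edges
of $L$ to $\ker h$ by
\[\phi(a)=x\,[a]\,y^{-1}\qquad\hbox{for $a=(x,y)$.}\]
The proof of the following lemma adapts the method by which Dicks and
Leary~\cite{dl} found presentations for Bestvina--Brady groups.

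\begin{lemma}\label{lem:phi}
Let $0\in S\subseteq\zz$. A word $w$ is trivial in $G_L(S)$ if and only
if $\phi(w)\in N(S)$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality in $(\ker h)/N(S)$. Since $\pi\leq N(S)$,
the relation~(\ref{eq:rel}) for $a=(x,y)$ gives
\[\phi(a)^n\equiv\bigl(x\cdot[a]y^{-1}[a]^{-1}\bigr)^n
=x^n[a]y^{-n}[a]^{-1}\equiv x^n[a]y^{-n}.\]
Multiplying along an edge loop $\gamma$ based at a vertex $x$, we
obtain
\begin{equation}\label{eq:loop}
\phi(\gamma^{(n)})\equiv x^n[\gamma]x^{-n}.
\end{equation}
Every defining relator of $G_L(S)$ is of the form $\gamma^{(n)}$ for a
loop $\gamma$, with either $[\gamma]=1$ or $n\in S$. So $\phi$ maps
each of them into $N(S)$, which proves `only if'.

For the converse, put $G=G_L(S)$. We shall make $E$ act on the right on
the set $G\times\zz$. Define permutations $\tau$ and $\widehat\gamma$,
for $\gamma$ an edge path, by
\[(g,n)\,\tau=(g,n+1),\qquad
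(g,n)\,\widehat\gamma=(g\gamma^{(n)},n).\]
For a directed triangle $(a,b,c)$ we have $ab=c^{-1}=ba$ in $G$, and so
$a^nb^nc^n=1$ for all $n$. Also $a^n\overline a^{\,n}=1$ for every
directed edge $a$. Thus $\widehat\gamma$ depends only on the homotopy
class of $\gamma$ relative to its ends, and the loops at the base
vertex define an action of $\pi$. Let $x\in V$ act as
$\widehat p_x\,\tau\,\widehat p_x^{\,-1}$. For $a=(x,y)$, the element
$[a]$ acts as $\widehat p_x\,\widehat a\,\widehat p_y^{\,-1}$, and so
$[a]y[a]^{-1}$ acts as
$\widehat p_x(\widehat a\,\tau\,\widehat a^{-1})\widehat p_x^{\,-1}$.
Now $\widehat a\,\tau\,\widehat a^{-1}$ is the map
$(g,n)\mapsto(ga^{-1},n+1)$, which commutes with $\tau$. The
relations~(\ref{eq:rel}) therefore hold, and we have an action of $E$,
in which each $e$ adds $h(e)$ to the second coordinate.

If $n\in S$, then $[\omega]$ acts trivially on $G\times\{n\}$ for each
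$\omega\in\Omega$, and hence so does their normal closure $\pi$. It
follows that $N(S)$ acts trivially on $G\times\{0\}$. On the other
hand, $\phi(a)$ acts as
$\widehat p_x\,\tau\,\widehat a\,\tau^{-1}\widehat p_y^{\,-1}$. This
sends $(g,0)$ to $(ga,0)$, because $\widehat p_x$ and $\widehat p_y$
fix $G\times\{0\}$ pointwise. Hence $(1,0)\,\phi(w)=(w,0)$ for every
word $w$, and if $\phi(w)\in N(S)$ then $w=1$ in $G$.
\end{proof}

\begin{proof} (Proposition~\ref{prop:key}).
For (a), let $\gamma$ be the given loop, based at $x$. By
Lemma~\ref{lem:phi}, equation~(\ref{eq:loop}) and
Corollary~\ref{cor:kernel}, $\gamma^{(n)}$ is trivial in $G_L(S)$ if
and only if $\rho_S$ kills $x^n[\gamma]x^{-n}$. Write $x^n=ut$ with
$u\in K$ and $t\in T$, so that $h(t)=n$. Then $x^n[\gamma]x^{-n}$ is
conjugate in $K$ to a non-trivial element of the factor $t\pi t^{-1}$,
and so it is killed exactly when $n\in S$.

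For (b), if $\phi(w)\notin K$ then $w$ is non-trivial in every
$G_L(S)$, and we take $D=\emptyset$. Otherwise write $\phi(w)$ as a
product of elements of factors
$t_1\pi t_1^{-1},\ldots,t_m\pi t_m^{-1}$, and take
$D=\{h(t_1),\ldots,h(t_m)\}$. Then $\rho_S(\phi(w))$ depends only on
$S\cap D$.
\end{proof}

\section{Counting quasi-isometry classes}\label{sec:count}

Let $\nn=\{1,2,\ldots\}$. We state the last step for a general family
of groups, because it will be used twice. The statement is also a
consequence of~\cite[Cor.~1.2]{mow}. The direct proof below uses
Bowditch's idea of placing relations at widely separated
scales~\cite{bhb}.

\begin{proposition}\label{prop:count}
Let $F$ be a free group of finite rank, and for each $S\subseteq\nn$
let $G(S)=F/R(S)$ be a quotient of $F$. Suppose that:
\begin{itemize}
\item[(i)] $G(S)$ is finitely presented whenever $S$ is finite;
\item[(ii)] $R(S)\subsetneq R(S')$ whenever $S\subsetneq S'$;
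\item[(iii)] for each $w\in F$ there is a finite set $D$ such that
whether $w\in R(S)$ depends only on $S\cap D$.
\end{itemize}
Then the groups $G(S)$ represent continuously many quasi-isometry
classes.
\end{proposition}

Theorem~\ref{thm:main} is obtained by taking $G(S)=G_L(S\cup\{0\})$.
Condition~(i) and the inclusions in~(ii) can be read from the
presentation. The inclusions are strict by
Proposition~\ref{prop:key}(a), since $\pi\neq 1$, and (iii) follows
from Proposition~\ref{prop:key}(b).

\begin{proof} (Proposition~\ref{prop:count}).
Using (i) and (iii) alternately, choose positive integers
$n_1,r_1,n_2,r_2,\ldots$, with the sequences $(n_i)$ and $(r_i)$
strictly increasing, so that:
\begin{itemize}
\item[(A)] for every $S\subseteq\{1,\ldots,n_i\}$, the group $R(S)$ is
normally generated by words of length at most $r_i$;
\item[(B)] for every word $w$ of length at most $r_i^2$, whether
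$w\in R(S)$ depends only on $S\cap[1,n_{i+1})$.
\end{itemize}
Let $Z=\{n_1,n_2,\ldots\}$, and for $S\subseteq Z$ write
$S_i=S\cap[1,n_i]$. By (B), $R(S)$ and $R(S_i)$ contain the same words
of length at most $r_i^2$.

Let $S,S'\subseteq Z$, and let $f:\Gamma\rightarrow\Lambda$ be a
$k$-quasi-isometry from the Cayley graph of $G(S)$ to that of $G(S')$.
Suppose that $n_{i+1}\in S-S'$ for some $i$ with $r_i>k$. By (ii) and
(A), there is a word $w\in R(S_{i+1})-R(S_i)$ of length at most
$r_{i+1}$. It labels a loop $\lambda$ in $\Gamma$. The loop
$f(\lambda)$ has length at most $kr_{i+1}\leq r_{i+1}^2$, so its label
lies in $R(S'_{i+1})$. But $S'_{i+1}=S'_i$, so (A) shows that
$f(\lambda)$ is null-homotopic in $\Lambda_{r_i}$. By
Lemma~\ref{lem:loops}, $w$ is in the normal closure of the words in
$R(S)$ of length at most $r_i^2$. All of these lie in $R(S_i)$,
contradicting the choice of~$w$.

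Thus $S-S'$ is finite, and by symmetry so is $S'-S$. Each
quasi-isometry class therefore contains $G(S)$ for only countably many
of the continuously many sets $S\subseteq Z$.
\end{proof}

\section{Semi-direct products and the Davis trick}

The proof of Theorem~\ref{thm:main} is complete, and we turn to
Corollary~\ref{cor:pd}. Continue to write
$G(S)=G_L(S\cup\{0\})=F/R(S)$ for $S\subseteq\nn$. Suppose that
$G(\emptyset)$ acts freely on a graph $Y$, with quotient a finite
simplicial graph. Let $Y(S)$ be the quotient of $Y$ by the kernel of
$G(\emptyset)\rightarrow G(S)$, and let $W(S)$ be the right-angled
Coxeter group on $Y(S)$: the vertices are generators of order two, and
adjacent vertices commute. Following~\cite[Sec.~6]{kls}, put
$J(S)=W(S)\rtimes G(S)$.

\begin{lemma}\label{lem:semi}
The groups $J(S)$ represent continuously many quasi-isometry classes.
\end{lemma}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:count}. Let $B$ be a
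set of orbit representatives for the vertices of $Y$. To present
$J(S)$, add to the presentation of $G(S)$ the generators $v\in B$, the
relators $v^2$, and one commutator for each orbit of edges of $Y$.
These additions are finite and independent of $S$. Since $G(S)$ embeds
in $J(S)$, conditions (i) and (ii) follow.

For (iii), any word $w$ in the enlarged generating set is freely equal
to a product
\[(u_1v_1^{\pm1}u_1^{-1})\cdots(u_mv_m^{\pm1}u_m^{-1})\,u_0,
\qquad u_j\in F,\quad v_j\in B.\]
It is trivial in $J(S)$ if and only if $u_0\in R(S)$ and the product of
the vertices $u_1\cdot v_1,\ldots,u_m\cdot v_m$ is trivial in $W(S)$.
The Coxeter group on a full subgraph is a retract of $W(S)$, as one
sees by killing the other vertices. So the second condition depends
only on which of these $m$ vertices are equal, and which are adjacent,
in $Y(S)$. For $u,u'\in F$ and $v,v'\in B$, the vertices $u\cdot v$ and
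$u'\cdot v'$ of $Y$ become equal in $Y(S)$ exactly when $v=v'$ and
$u^{-1}u'\in R(S)$. They become adjacent exactly when the first becomes
equal to one of the finitely many neighbours of the second. Thus
whether $w=1$ in $J(S)$ is determined by the intersection of $R(S)$
with a fixed finite subset of $F$, and (iii) for $J(S)$ follows from
(iii) for $G(S)$.
\end{proof}

\begin{proof} (Corollary~\ref{cor:pd}).
We quote the outcome of the Davis trick~\cite{davis}, as carried out
in~\cite[Sec.~18]{ufp} and summarized at the end of~\cite{kls}. For
each $n\geq 4$ there are $L$ and $Y$ as above, and a closed aspherical
$n$-manifold $M$, with the following property. Every $J(S)$ has a
subgroup $J'(S)$ of finite index that is an $n$-dimensional Poincar\'e
duality group and is the deck group of an acyclic regular cover $M(S)$
of $M$. By the \v{S}varc--Milnor lemma~\cite[I.8.19]{bh}, both $J'(S)$
and $M(S)$ are quasi-isometric to $J(S)$. The corollary now follows
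from Lemma~\ref{lem:semi}, since only countably many groups are
finitely presented, up to isomorphism.
\end{proof}

\end{document}
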